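# A short variational derivation of Pekar's polarons from a quantum crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewin and Rougerie proved that $N$ particles coupled to an insulating reduced Hartree–Fock crystal are described, in a macroscopic limit, by Pekar's functional. We give a short, self-contained proof. It rests on one inequality that compares the energy of the crystal with the energy of a dielectric, for every external charge of finite Coulomb energy. The argument needs no self-consistent equation, no resolvent expansion of the perturbed Fermi sea, no prior homogenization theorem and no bubble decomposition. It also gives a rate of convergence.

## 1. Model and results

### 1.1 The crystal

Let $\mathcal L\subset\mathbb R^3$ be a lattice with unit cell $\Gamma$, and write $\langle f\rangle=|\Gamma|^{-1}\int_\Gamma f$. Let $V_0$ be the mean-field potential of an insulating reduced Hartree–Fock crystal, and let $\varepsilon_F$ be a Fermi level in the gap. Put
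$$H=-\tfrac12\Delta+V_0-\varepsilon_F,\qquad P=\mathbf 1(H<0),\qquad J=1-2P .$$
We use only the following properties.

> $V_0$ is real, periodic and locally square integrable, with $\langle V_0\rangle=0$. Moreover $P\ne0$, and $|H|\ge g$ for some $g>0$.

This covers the setting of [LR], point nuclei included. There $\Delta V_0$ is a periodic measure, so the Fourier coefficients of $V_0$ are $O(|K|^{-2})$ and hence square summable. Since $V_0$ is $\Delta$-bounded with relative bound zero [RS, Thm XIII.96], the quadratic forms of $|H|$ and $1-\Delta$ are equivalent.

The Fourier transform is unitary. The Coulomb space $\mathcal C\supset L^{6/5}$ and its dual $\mathcal C'=\dot H^1\subset L^6$ have norms and pairing
$$\|\nu\|_{\mathcal C}^2=4\pi\int\frac{|\hat\nu|^2}{|k|^2},\qquad \|V\|_{\mathcal C'}^2=\frac1{4\pi}\int|\nabla V|^2,\qquad \langle\nu,V\rangle=\int\overline{\hat\nu}\,\hat V .$$
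The Hilbert–Schmidt class $\mathfrak S_2$ has inner product $\langle X,Y\rangle=\operatorname{Tr}X^*Y$ and norm $\|\cdot\|_2$. The diagonal and off-diagonal parts of an operator $A$ are
$$A_d=PAP+(1-P)A(1-P),\qquad A_o=A-A_d=J[A,P].$$

We recall the defect model of [CDL]. A self-adjoint perturbation $Q$ of the Fermi sea must satisfy $0\le P+Q\le1$, that is, $(P+Q)^2\le P+Q$. Expanding the square turns this into the first condition below. We call $Q$ *admissible* if
$$Q^2\le JQ_d\qquad\text{and}\qquad T(Q):=\operatorname{Tr}\,|H|^{1/2}JQ_d|H|^{1/2}<\infty .\tag{1}$$
In the notation of [LR], $JQ_d=Q^{++}-Q^{--}$. The density of $Q$ is defined by the generalized trace of $QV$:
$$\langle\rho_Q,V\rangle=\operatorname{Tr}\,(QV)_d=\operatorname{Tr}(Q_dV)+\langle Q,V_o\rangle,\qquad V\in C_c^\infty .\tag{2}$$
Estimates (10) and (16) below show that this defines $\rho_Q\in\mathcal C$. The energy of the crystal in the presence of a real charge $\nu\in\mathcal C$ is
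$$F[\nu]=\inf_{Q\text{ admissible}}\Big\{T(Q)+\tfrac12\|\nu+\rho_Q\|_{\mathcal C}^2\Big\}-\tfrac12\|\nu\|_{\mathcal C}^2 .\tag{3}$$
Since $T\ge0$ and $Q=0$ is admissible, $-\frac12\|\nu\|_{\mathcal C}^2\le F[\nu]\le0$. For a scale parameter $m>0$, put
$$\nu_m=m^3\nu(m\,\cdot),\qquad F_m[\nu]=m^{-1}F[\nu_m].$$

As in [LR], the dielectric matrix $\varepsilon_M$ of Cancès and Lewin is the real symmetric matrix characterized by the following property [CL, Thm 3].

> **(D)** Let $\nu\in L^1\cap L^2$ be real, and let $Q_m$ minimize (3) for $\nu_m$. As $m\to0$, the potential $W_m=m^{-1}\big((\nu_m+\rho_{Q_m})*|\cdot|^{-1}\big)(\cdot/m)$ converges weakly to the solution $W\in\mathcal C'$ of $-\operatorname{div}(\varepsilon_M\nabla W)=4\pi\nu$.

None of our estimates uses (D). We construct a matrix directly and then prove that it has this property. Pekar's interaction is
$$F^P[\nu]=2\pi\int|\hat\nu(k)|^2\Big(\frac1{k\cdot\varepsilon_Mk}-\frac1{|k|^2}\Big)dk .$$

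### 1.2 The polaron

Let $\mathcal S_N$ be the set of $L^2$-normalized antisymmetric functions in $H^1(\mathbb R^{3N})$. For $\Psi\in\mathcal S_N$, let $\rho_\Psi$ be its one-particle density, so that $\int\rho_\Psi=N$. Define
$$\begin{aligned}
\mathcal E_0[\Psi]&=\int\Big(\tfrac12|\nabla\Psi|^2+\sum_{i<j}\frac{|\Psi|^2}{|x_i-x_j|}\Big),\\
\mathcal E_m[\Psi]&=\mathcal E_0[\Psi]+m^{-1}\int V_0(x/m)\rho_\Psi(x)\,dx+F_m[\rho_\Psi],\\
\mathcal E^P[\Psi]&=\mathcal E_0[\Psi]+F^P[\rho_\Psi].
\end{aligned}$$
Let $E_m(N)$ and $E^P(N)$ be the infima of $\mathcal E_m$ and $\mathcal E^P$ over $\mathcal S_N$.

Let $u_m>0$ be the periodic ground state of $-\frac12\Delta+mV_0$ with $\langle u_m^2\rangle=1$. Let $f^{\rm per}$ be the periodic mean-zero solution of $\Delta f^{\rm per}=2V_0$. Put
$$U_m(x_1,\dots,x_N)=\prod_{j=1}^Nu_m(x_j/m),\qquad E^{\rm per}=\langle V_0f^{\rm per}\rangle .$$
The normalization $\langle V_0\rangle=0$ is implicit in [LR], since $f^{\rm per}$ would not exist otherwise. That paper writes $E^{\rm per}$ with $\int_\Gamma$ in place of the mean. The two agree when $|\Gamma|=1$, and in general the eigenvalue equation for $u_m$ requires the mean.

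### 1.3 Results

**Theorem 1.** *Fix $N\ge1$.*

*(a) For all small $m$,*
$$\big|E_m(N)-NE^{\rm per}-E^P(N)\big|\le C_N\sqrt m .$$

*(b) Suppose that $\Psi_m\in\mathcal S_N$ and $\mathcal E_m[\Psi_m]-E_m(N)\to0$ as $m\to0$. Then $\Psi_m^{\rm pol}=\Psi_m/U_m$ is a minimizing sequence for Pekar's problem: $\|\Psi_m^{\rm pol}\|_{L^2}\to1$ and $\mathcal E^P[\Psi^{\rm pol}_m]\to E^P(N)$.*

*(c) Suppose in addition that $N=1$, or that*
$$E^P(N)<E^P(j)+E^P(N-j)\qquad(1\le j\le N-1).\tag{4}$$
*Then there are $\tau_m\in\mathbb R^3$ such that, along a subsequence, $\Psi_m^{\rm pol}(x_1-\tau_m,\dots,x_N-\tau_m)$ converges in $H^1$ to a minimizer for $E^P(N)$.*

The proof applies unchanged to bosons. Its core is the following inequality, in which $\|\nu\|_{H^{-1}}^2=\int|\hat\nu|^2/(1+|k|^2)$.

**Theorem 2.** *We have $\varepsilon_M>1$. There is a constant $C$, depending only on the crystal and on $\varepsilon_F$, such that every real $\nu\in\mathcal C$ satisfies*
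$$\big|F[\nu]-F^P[\nu]\big|\le C\,\|\nu\|_{\mathcal C}\Big(\|\nu\|_{\mathcal C}^2+\|\nu\|_{H^{-1}}\Big).\tag{5}$$

### 1.4 Previous work and what is new

Theorem 1, with $o(1)$ in place of $C_N\sqrt m$, is the main theorem of Lewin and Rougerie [LR]; see also the surveys [R1, R2]. I know of no other proof. Theirs treats the crystal in five steps:

1. existence of a minimizer in (3), and its self-consistent equation, from [CDL];
2. a resolvent expansion of that minimizer with Schatten-class remainder bounds, from [CL];
3. an identity for the second-order kinetic energy, computed by double sums over Bloch bands;
4. the homogenization theorem of [CL] for the inverse of the microscopic dielectric operator;
5. a bubble decomposition, with a decoupling lemma for distant bubbles, to handle charges that depend on $m$.

Gontier and Lahbabi [GL] later studied the quadratic part of the defect energy quantitatively, in connection with supercell calculations. They also start from the self-consistent equation.

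Here steps 1–3 are replaced by completing a square and using one explicit trial state (Proposition 5). Step 4 is replaced by a first-order Taylor expansion of a positive quadratic form (Lemma 3 and Proposition 4). Step 5 disappears, because (5) is uniform in $\nu$. To my knowledge this proof, inequality (5) and the rate in Theorem 1(a) are new.

Several ideas are borrowed. The form (1) of the Pauli constraint comes from [BBHS, HLS]. The diagonal and off-diagonal parts of the density are estimated separately in [CDL, FLLS]. Obtaining uniform homogenization estimates from Bloch fibres near zero quasi-momentum is in the spirit of [BS, CW]. The ground-state substitution in Section 4 is classical and is also used in [LR].

Part (c) follows from (b) and the compactness of minimizing sequences for Pekar's functional. That compactness is a known result [Lie, Lio, Lew], which [LR] quotes. The appendix includes a short proof, so that we rely only on textbook analysis.

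## 2. The quadratic problem

In this section functions may be complex valued.

### 2.1 Bloch fibres

We use standard Bloch theory [RS, §XIII.16]. Let $\mathcal L^*$ be the dual lattice, and let
$$B=\{k:\ |k|\le|k+K|\text{ for all }K\in\mathcal L^*\}$$
be the Brillouin zone. Let $\mathfrak h$ be the space of periodic functions with norm $\|v\|^2=\langle|v|^2\rangle$. The transform
$$f\mapsto f_q(x)=\sum_{K\in\mathcal L^*}\hat f(q+K)e^{iK\cdot x}$$
is unitary from $L^2(\mathbb R^3)$ onto $L^2(B;\mathfrak h)$. It turns $H$ and $P$ into
$$H_q=\tfrac12(-i\nabla+q)^2+V_0-\varepsilon_F,\qquad P_q=\mathbf 1(H_q<0).$$
These operators are defined for all $q\in\mathbb R^3$, and $H_{q+K}=e^{-iK\cdot x}H_qe^{iK\cdot x}$.

Because of the gap, $P_q$ is a Riesz projection with a contour independent of $q$. Hence $q\mapsto(1-\Delta)P_q$ is smooth in operator norm. Also
$$\|w(1-\Delta)^{-1}\|_2^2=\|w\|^2\sum_K(1+|K|^2)^{-2}=C\|w\|^2\qquad(w\in\mathfrak h).$$
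Taking $w=1$ shows that $q\mapsto P_q$ is smooth in $\mathfrak S_2$. For general $w$ we get
$$\|wP_p\|_2\le C\|w\|,\qquad\|w(P_p-P_q)\|_2\le C|p-q|\,\|w\|\qquad(p,q\in2B).\tag{6}$$
By taking adjoints, $w$ may also be placed on the right.

Let $\Lambda Y=|H|Y+Y|H|$. This is the self-adjoint operator on $\mathfrak S_2$ with quadratic form $\||H|^{1/2}Y\|_2^2+\||H|^{1/2}Y^*\|_2^2$. It satisfies $\Lambda\ge2g$, and
$$\Lambda^{-1}Y=\int_0^\infty e^{-t|H|}\,Y\,e^{-t|H|}\,dt .\tag{7}$$
Thus $\Lambda^{-1}$ commutes with taking adjoints, and with multiplication by $J$ on either side. For Hilbert–Schmidt operators on $\mathfrak h$, define in the same way
$$\Lambda_{p,q}Y=|H_p|Y+Y|H_q|,\qquad\|Y\|_{p,q}^2=\langle Y,\Lambda_{p,q}^{-1}Y\rangle\le(2g)^{-1}\|Y\|_2^2 .$$

We have $|H_q|=H_q-2H_qP_q$, and $H_qP_q$ is smooth in operator norm. So, for $p,q\in2B$,
$$|H_p|-|H_q|\le C|p-q|(1-\Delta)\le C|p-q|\,|H_q| ,$$
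and the same holds with $p$ and $q$ exchanged. Each of $\Lambda_{p,q}$ and $\Lambda_{q,q}$ is therefore at most $1+C|p-q|$ times the other. Since inversion reverses operator inequalities,
$$\big|\,\|Y\|_{p,q}^2-\|Y\|_{q,q}^2\,\big|\le C|p-q|\,\|Y\|_2^2 .\tag{8}$$

### 2.2 The dielectric form

Let $V\in C_c^\infty$. The convolution theorem gives $(Vf)_p=(2\pi)^{-3/2}\int_BV_{p-q}f_q\,dq$. So $[V,P]$ has the operator-valued kernel
$$(2\pi)^{-3/2}\big(V_{p-q}P_q-P_pV_{p-q}\big),\qquad p,q\in B .\tag{9}$$
The norms $\|\cdot\|_2$ and $\|\cdot\|_{p,q}$ of this kernel are $\mathcal L^*$-periodic in $p$. When integrating them we may therefore write $p=q+k$ with $k\in B$.

Split a periodic function $v$ as $v=z+w$, with $z\in\mathbb C$ and $\langle w\rangle=0$. For $k\in B$ and $K\in\mathcal L^*$ we have $|K|\le2|k+K|$. Together with (6), this gives
$$\|vP_q-P_{q+k}v\|_2\le C\big(|zk|+\|w\|\big)\le C\|(\nabla+ik)v\| .$$
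Since $\int_B\|(\nabla+ik)V_k\|^2dk=\int|\nabla V|^2$, we obtain
$$\|V_o\|_2=\|[V,P]\|_2\le C\|V\|_{\mathcal C'} .\tag{10}$$

The map $V\mapsto V_o$ thus extends continuously to $\mathcal C'$. Define
$$\chi(V)=\langle V_o,\Lambda^{-1}V_o\rangle,\qquad a(V)=\|V\|_{\mathcal C'}^2+\chi(V).$$
Then $a$ is a bounded coercive form on $\mathcal C'$. By (7) and (9),
$$4\pi\,a(V)=\int_Ba_k(V_k)\,dk,\qquad a_k(v):=\|(\nabla+ik)v\|^2+\frac1{2\pi^2}\int_B\|vP_q-P_{q+k}v\|_{q+k,q}^2\,dq .\tag{11}$$
By the bounds just proved, this identity extends by continuity to all $V\in\mathcal C'$.

### 2.3 The cell problem

For $\xi\in\mathbb C^3$ and a periodic $H^1$ function $w$ of mean zero, put
$$b(\xi,w)=\|\xi+\nabla w\|^2+\frac1{2\pi^2}\int_B\big\|[w,P_q]+i\xi\cdot\nabla_qP_q\big\|_{q,q}^2\,dq .$$
By (6) and Poincaré's inequality,
$$|\xi|^2+\|\nabla w\|^2\le b(\xi,w)\le C\big(|\xi|^2+\|\nabla w\|^2\big).\tag{12}$$
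So $b(\xi,\cdot)$ has a unique minimizer $w_\xi$, which depends linearly on $\xi$. Define a real symmetric matrix $\varepsilon$ by
$$\xi\cdot\varepsilon\xi=\min_wb(\xi,w)\qquad(\xi\in\mathbb R^3).\tag{13}$$

**The matrix satisfies $\varepsilon>1$.** By (12), $\varepsilon\ge1$. Suppose that $\xi\cdot\varepsilon\xi=|\xi|^2$. Then $w_\xi=0$, and $\xi\cdot\nabla_qP_q=0$ on $B$, hence on $\mathbb R^3$. Choose $q$ and a unit vector $u\in\operatorname{Ran}P_q$. For every real $t$ we have $u\in\operatorname{Ran}P_{q+t\xi}$, so $\langle u,H_{q+t\xi}u\rangle<0$. But this quantity equals $\frac12|\xi|^2t^2+O(1+|t|)$. Hence $\xi=0$.

**Lemma 3.** *There is a constant $C_0$ such that, for $k\in B$, $z\in\mathbb C$ and $w$ as above,*
$$\big|a_k(z+w)-b(izk,w)\big|\le C_0|k|\,b(izk,w).$$

*Proof.* Put $v=z+w$, $\xi=izk$ and $M=|\xi|+\|\nabla w\|$. Then
$$(\nabla+ik)v=(\xi+\nabla w)+ikw,$$
$$vP_q-P_{q+k}v=\big([w,P_q]+i\xi\cdot\nabla_qP_q\big)-(P_{q+k}-P_q)w-z\big(P_{q+k}-P_q-k\cdot\nabla_qP_q\big).$$
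In each line the first bracket on the right is $O(M)$ and the remaining terms are $O(|k|M)$, in $\mathfrak h$ and in $\mathfrak S_2$ respectively. This follows from Poincaré's inequality, (6) and Taylor's formula. Insert both lines in (11), and use (8) to replace $\|\cdot\|_{q+k,q}$ by $\|\cdot\|_{q,q}$. The result is $a_k(v)=b(\xi,w)+O(|k|M^2)$. Now apply (12). ∎

### 2.4 Homogenization

For $\nu\in\mathcal C$ define
$$G(\nu)=\max_{V\in\mathcal C'}\Big\{\operatorname{Re}\langle\nu,V\rangle-\tfrac12a(V)\Big\},\qquad G_\varepsilon(\nu)=2\pi\int\frac{|\hat\nu(k)|^2}{k\cdot\varepsilon k}\,dk .\tag{14}$$
Both are quadratic forms, with values between $0$ and $\frac12\|\nu\|_{\mathcal C}^2$.

**Proposition 4.** *For all $\nu\in\mathcal C$,*
$$|G(\nu)-G_\varepsilon(\nu)|\le C\|\nu\|_{\mathcal C}\|\nu\|_{H^{-1}} .$$

*Proof.* Fix $r>0$ such that $C_0r\le\frac12$ and the ball $\{|k|\le r\}$ lies in $B$. Assume first that $\hat\nu$ is supported in this ball.

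The mean of $V_k$ is $\hat V(k)$. By homogeneity, $\min_wb(izk,w)=|z|^2\,k\cdot\varepsilon k$, and the minimizer is $izw_k$. So (11) and Lemma 3 give
$$4\pi\,a(V)\ge\int_{|k|\le r}(1-C_0|k|)\,(k\cdot\varepsilon k)\,|\hat V(k)|^2\,dk .$$
Maximizing pointwise over $\hat V(k)$ in (14) yields the upper bound in
$$2\pi\int(1-C_0|k|)\frac{|\hat\nu|^2}{k\cdot\varepsilon k}\ \le\ G(\nu)\ \le\ 2\pi\int\frac1{1-C_0|k|}\,\frac{|\hat\nu|^2}{k\cdot\varepsilon k}.\tag{15}$$
For the lower bound, take the potential $V$ with fibres
$$V_k=z(k)(1+iw_k),\qquad z(k)=\frac{4\pi\hat\nu(k)}{k\cdot\varepsilon k}\qquad(k\in B).$$
It lies in $\mathcal C'$, because $\|(\nabla+ik)V_k\|\le C|\hat\nu(k)|/|k|$. It satisfies $\langle\nu,V\rangle=2G_\varepsilon(\nu)$, and Lemma 3 gives
$$\tfrac12a(V)\le2\pi\int(1+C_0|k|)\frac{|\hat\nu|^2}{k\cdot\varepsilon k}.$$
This proves (15). By the Cauchy–Schwarz inequality,
$$|G(\nu)-G_\varepsilon(\nu)|\le C\int_{|k|\le r}\frac{|\hat\nu|^2}{|k|}\le C\|\nu\|_{\mathcal C}\|\nu\|_{H^{-1}} .$$

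For general $\nu$, let $\nu_>$ be its part with frequencies $|k|>r$. Removing $\nu_>$ changes each of $G$ and $G_\varepsilon$ by at most $\|\nu\|_{\mathcal C}\|\nu_>\|_{\mathcal C}$, and $\|\nu_>\|_{\mathcal C}\le C\|\nu\|_{H^{-1}}$. ∎

## 3. The nonlinear problem

### 3.1 Comparison with the quadratic problem

Hölder's and Sobolev's inequalities give
$$\int|V||f|^2\le\|V\|_{L^6}\|f\|_{L^{12/5}}^2\le C_1\|V\|_{\mathcal C'}\langle f,|H|f\rangle .$$
For admissible $Q$, sum this over the spectral decompositions of the nonnegative operators $(1-P)Q(1-P)$ and $-PQP$. This gives $|\operatorname{Tr}(Q_dV)|\le C_1T(Q)\|V\|_{\mathcal C'}$. By (2), (10) and density,
$$\big|\langle\rho_Q,V\rangle-\langle Q,V_o\rangle\big|\le C_1T(Q)\|V\|_{\mathcal C'}\qquad(V\in\mathcal C').\tag{16}$$

**Proposition 5.** *For all real $\nu\in\mathcal C$,*
$$\big|F[\nu]+\tfrac12\|\nu\|_{\mathcal C}^2-G(\nu)\big|\le C\|\nu\|_{\mathcal C}^3 .$$

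*Proof.* Put $\eta=\|\nu\|_{\mathcal C}$. Both $F[\nu]+\frac12\eta^2$ and $G(\nu)$ lie in $[0,\frac12\eta^2]$, so we may assume that $\eta$ is small.

Let $V$ be the unique maximizer in (14). It is real, because $a(\overline V)=a(V)$. In terms of the associated sesquilinear form, it satisfies
$$a(V,W)=\langle\nu,W\rangle\quad(W\in\mathcal C'),\qquad 2G(\nu)=a(V)=\|V\|_{\mathcal C'}^2+\chi(V)\le\eta^2 .\tag{17}$$

*Lower bound.* Let $Q$ be admissible. By (1),
$$T(Q)\ge\operatorname{Tr}|H|^{1/2}Q^2|H|^{1/2}=\tfrac12\langle Q,\Lambda Q\rangle .$$
Using (16) and (17), and then completing the square in $Q$, we find
$$\begin{aligned}
T(Q)+\tfrac12\|\nu+\rho_Q\|_{\mathcal C}^2
&\ge T(Q)+\langle\nu+\rho_Q,V\rangle-\tfrac12\|V\|_{\mathcal C'}^2\\
&\ge\tfrac12(1-C_1\eta)\langle Q,\Lambda Q\rangle+\langle Q,V_o\rangle+a(V)-\tfrac12\|V\|_{\mathcal C'}^2\\
&\ge-\frac{\chi(V)}{2(1-C_1\eta)}+a(V)-\tfrac12\|V\|_{\mathcal C'}^2\\
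&\ge G(\nu)-C\eta^3 .
\end{aligned}$$

*Upper bound.* Let $S=-\Lambda^{-1}V_o$. By (7), $S$ is self-adjoint and $SJ=-JS$. By (10), $\|S\|_2\le C\eta\le\frac12$. Take the trial state
$$Q=S+\lambda JS^2,\qquad\lambda=1+4\|S\|_2^2\le2 .$$
The cross terms in $Q^2$ cancel, so
$$Q^2=S^2+\lambda^2S^4\le\lambda S^2=JQ_d,\qquad T(Q)=\tfrac\lambda2\langle S,\Lambda S\rangle=\tfrac\lambda2\chi(V)\le\eta^2 .$$
Thus $Q$ is admissible. Since $Q_o=S$, (17) gives, for all $W\in\mathcal C'$,
$$\langle\nu,W\rangle+\langle Q,W_o\rangle=a(V,W)-\langle V_o,\Lambda^{-1}W_o\rangle=\langle V,W\rangle_{\mathcal C'} .$$
By (16) and duality, $\|\nu+\rho_Q\|_{\mathcal C}\le\|V\|_{\mathcal C'}+C_1\eta^2$. Therefore
$$T(Q)+\tfrac12\|\nu+\rho_Q\|_{\mathcal C}^2\le\tfrac\lambda2\chi(V)+\tfrac12\big(\|V\|_{\mathcal C'}+C_1\eta^2\big)^2\le G(\nu)+C\eta^3 .\qquad∎$$

### 3.2 Proof of Theorem 2

For the moment, define $F^P$ with the matrix $\varepsilon$ of (13), so that $F^P=G_\varepsilon-\frac12\|\cdot\|_{\mathcal C}^2$. Propositions 4 and 5 then give (5). It remains to check that $\varepsilon=\varepsilon_M$.

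We have $\widehat{\nu_m}(k)=\hat\nu(k/m)$, so $\|\nu_m\|_{\mathcal C}^2=m\|\nu\|_{\mathcal C}^2$ and $F^P[\nu_m]=mF^P[\nu]$. Applied to $\nu_m$, inequality (5) becomes
$$\big|F_m[\nu]-F^P[\nu]\big|\le C\sqrt m\,\|\nu\|_{\mathcal C}^3+C\|\nu\|_{\mathcal C}\Big(\int\frac{m^2|\hat\nu(k)|^2}{1+m^2|k|^2}\,dk\Big)^{1/2}.\tag{18}$$
By dominated convergence, $\mathcal G_m[\nu]:=F_m[\nu]+\frac12\|\nu\|_{\mathcal C}^2$ tends to $G_\varepsilon(\nu)$ for every real $\nu\in\mathcal C$.

Let $\nu$, $Q_m$ and $W_m$ be as in (D), and define $W$ by $\hat W=4\pi\hat\nu/(k\cdot\varepsilon k)$. For real $\sigma\in\mathcal C$, use $Q_m$ as a trial state for the charge $\nu_m+\sigma_m$. This gives
$$\mathcal G_m[\nu+\sigma]-\mathcal G_m[\nu]\le\langle\sigma,W_m\rangle+\tfrac12\|\sigma\|_{\mathcal C}^2 .$$
The left side tends to $G_\varepsilon(\nu+\sigma)-G_\varepsilon(\nu)\ge\langle\sigma,W\rangle$. Hence
$$\liminf_{m\to0}\,\langle\sigma,W_m-W\rangle\ge-\tfrac12\|\sigma\|_{\mathcal C}^2 .$$
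Replace $\sigma$ by $\pm t\sigma$, divide by $t$ and let $t\downarrow0$. We obtain $W_m\rightharpoonup W$. So $\varepsilon$ has property (D), and $\varepsilon=\varepsilon_M$. ∎

**Remark.** Inequality (18) also contains the other theorem proved in [LR], on the macroscopic behaviour of $F$, and gives it a rate. Let $\frac14<s\le\frac34$ and $\theta=2s-\frac12$. Then $m^2/(1+m^2|k|^2)\le m^{2\theta}|k|^{2\theta-2}$. If $\psi$ ranges over a bounded subset of $H^s$, Sobolev's inequality and its dual bound $|\psi|^2$ in $L^{6/5}\cap L^{3/(3-2s)}\subset\mathcal C\cap\dot H^{\theta-1}$. Uniformly on such a set,
$$F_m[|\psi|^2]-F^P[|\psi|^2]=O\big(m^{1/2}+m^{2s-1/2}\big).$$

## 4. Proof of Theorem 1

In this section $m$ is small and constants may depend on $N$.

### 4.1 The periodic factor

Write $(-\frac12\Delta+mV_0)u_m=m^2e_mu_m$. We claim that
$$\|u_m-1\|_{L^\infty}\le Cm,\qquad e_m=E^{\rm per}+O(m).\tag{19}$$

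The trial function $1$ gives $e_m\le0$. So $(-\frac12\Delta-m^2e_m)^{-1}$ maps the mean-zero functions of $\mathfrak h$ into $H^2\subset L^\infty$, with a bound uniform in $m$. For $\tilde u=u_m-\langle u_m\rangle$, the equation then gives
$$\|\tilde u\|_{L^\infty}\le Cm\|V_0u_m\|\le Cm\big(1+\|\tilde u\|_{L^\infty}\big).$$
Hence $\|\tilde u\|_{L^\infty}\le Cm$ and $\langle u_m\rangle=(1-\|\tilde u\|^2)^{1/2}=1+O(m^2)$. This proves the first claim.

Averaging the equation gives $e_m\langle u_m\rangle=m^{-1}\langle V_0\tilde u\rangle$, so $e_m=O(1)$. It follows that
$$-\tfrac12\Delta(\tilde u-mf^{\rm per})=m^2e_mu_m-mV_0(u_m-1)=O(m^2)\quad\text{in }\mathfrak h .$$
So $\tilde u=mf^{\rm per}+O(m^2)$ in $\mathfrak h$. Inserting this in the averaged equation proves the second claim.

### 4.2 Ground-state substitution

Since $\nabla u_m$ is periodic and locally in $L^6$, multiplication by $U_m^{\pm1}$ is bounded on $H^1(\mathbb R^{3N})$. Thus
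$$\Psi\mapsto\Phi=\frac{\Psi/U_m}{\|\Psi/U_m\|_{L^2}}$$
is a bijection of $\mathcal S_N$. Integration by parts and the equation for $u_m$ give
$$\tfrac12\int|\nabla\Psi|^2+m^{-1}\int V_0(x/m)\rho_\Psi=Ne_m\int|\Psi|^2+\tfrac12\int U_m^2\,|\nabla(\Psi/U_m)|^2 ,$$
first when $\Psi/U_m\in C_c^\infty$ and then by density. By (19), $U_m=1+O(m)$ uniformly. So, uniformly in $\Psi\in\mathcal S_N$, we have $\|\Psi/U_m\|_{L^2}=1+O(m)$ and
$$\mathcal E_m[\Psi]=Ne_m+(1+O(m))\,\mathcal E_0[\Phi]+F_m[\rho_\Psi],\qquad|\rho_\Psi-\rho_\Phi|\le Cm\,\rho_\Phi .\tag{20}$$

### 4.3 Conclusion

Minkowski's and Sobolev's inequalities give $\|\rho_\Phi\|_{L^3}\le C\mathcal E_0[\Phi]$. For $\rho=\rho_\Phi$ or $\rho=\rho_\Psi$, it follows that
$$\|\rho\|_{\mathcal C}^2\le C\|\rho\|_{L^1}^{3/2}\|\rho\|_{L^3}^{1/2}\le C\,\mathcal E_0[\Phi]^{1/2}.$$
Both $F_m[\rho]$ and $F^P[\rho]$ are at least $-\frac12\|\rho\|_{\mathcal C}^2$. Hence
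$$\min\big\{\mathcal E_m[\Psi],\,\mathcal E^P[\Phi]\big\}\ge\tfrac12\mathcal E_0[\Phi]-C .\tag{21}$$
A fixed $\Phi$ in (20) shows that $E_m(N)\le C$. Both infima may therefore be restricted to the set $\{\mathcal E_0[\Phi]\le M\}$, with $M$ independent of $m$. We choose $M$ so that this set contains all states whose energy is within $1$ of either infimum.

On this set, $\rho_\Psi$ is bounded in $L^1\cap L^3\subset\mathcal C\cap L^2$, and $\|\rho_\Psi-\rho_\Phi\|_{\mathcal C}\le Cm$. The integral in (18) is at most $m^2\|\nu\|_{L^2}^2$. So
$$F_m[\rho_\Psi]=F^P[\rho_\Psi]+O(\sqrt m)=F^P[\rho_\Phi]+O(\sqrt m).$$
With (19) and (20), this gives
$$\big|\mathcal E_m[\Psi]-NE^{\rm per}-\mathcal E^P[\Phi]\big|\le C\sqrt m\qquad\text{whenever }\mathcal E_0[\Phi]\le M .$$
Taking infima proves (a).

For $\Psi_m$ as in (b), the corresponding $\Phi_m$ satisfy
$$0\le\mathcal E^P[\Phi_m]-E^P(N)\le\mathcal E_m[\Psi_m]-E_m(N)+C\sqrt m\longrightarrow0 .$$
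Since $\Psi_m^{\rm pol}$ is $\Phi_m$ times a constant $1+O(m)$, this proves (b). Part (c) follows from Proposition 6 below. ∎

## Appendix. Compactness for Pekar's functional

The following result is due to Lieb [Lie] and Lions [Lio] for $N=1$, and to Lewin [Lew] for $N\ge2$. The proof combines IMS localization with the standard linearization by Pekar's classical field, used for instance in [FLST].

**Proposition 6.** *Suppose that $N=1$ or that (4) holds. Then every minimizing sequence $(\Phi_n)\subset\mathcal S_N$ for $E^P(N)$ has a subsequence that, after translations, converges in $H^1$ to a minimizer.*

*Proof.* **Linearization.** Since $\varepsilon_M>1$, the function $\kappa(k)=4\pi\big(|k|^{-2}-(k\cdot\varepsilon_Mk)^{-1}\big)$ is comparable to $|k|^{-2}$. For real $A\in\mathcal C'$, put $\mathcal N(A)=\frac12\int|\hat A|^2/\kappa$. Then
$$F^P[\rho]=\min_A\Big\{\mathcal N(A)-\int\rho A\Big\},$$
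with minimizer $\hat A=\kappa\hat\rho$. For $I\subset[N]=\{1,\dots,N\}$, put
$$h_I(A)=\mathcal N(A)+\sum_{j\in I}\big(-\tfrac12\Delta_j-A(x_j)\big)+\sum_{i<j,\ i,j\in I}|x_i-x_j|^{-1}.$$
Then $h_\emptyset(A)=\mathcal N(A)$. For $I\neq\emptyset$, we have $h_I(A)\ge E^P(|I|)$ on functions antisymmetric in the variables indexed by $I$.

**A nonzero limiting field.** Under dilations, the kinetic energy scales as $t^2$ and the other terms as $t$. Letting $t\to0$ shows that $E^P(j)\le0$ for all $j$ and that $E^P(1)<0$. The hypothesis therefore gives $E^P(N)<0$.

By (21), $(\Phi_n)$ is bounded in $H^1$, so $\rho_{\Phi_n}$ is bounded in $\mathcal C\cap L^2$. The optimal fields $A_n$ then have $\nabla A_n$ bounded in $H^1$. Hence they are bounded in $W^{1,6}$, and are uniformly bounded and equicontinuous.

Since $\mathcal E^P[\Phi_n]\ge-N\|A_n\|_{L^\infty}$, we may translate so that $|A_n(0)|\ge c>0$ for large $n$. Along a subsequence, $A_n\to A\ne0$ locally uniformly and weakly in $\mathcal C'$. The limit lies in $W^{1,6}$, so it vanishes at infinity. By weak convergence,
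$$\mathcal N(A_n)=\mathcal N(A)+\mathcal N(A_n-A)+o(1).$$

**Tightness.** Choose smooth functions with $\alpha^2+\beta^2=1$, such that $\alpha=1$ for $|x|\le R$, $\alpha=0$ for $|x|\ge2R$, and $|\nabla\alpha|+|\nabla\beta|\le C/R$. Put
$$\Phi_n^I=\prod_{j\in I}\alpha(x_j)\prod_{j\notin I}\beta(x_j)\,\Phi_n,\qquad\text{so that}\qquad\sum_I|\Phi_n^I|^2=|\Phi_n|^2 .$$
Apply the IMS formula to $\mathcal E^P[\Phi_n]=\langle\Phi_n,h_{[N]}(A_n)\Phi_n\rangle$, and drop the repulsion between $I$ and $I^c$. Replace $A_n$ by $A$ on the support of $\alpha$, and by $A_n-A$ on the support of $\beta$. For fixed $R$ and $n\to\infty$, this gives
$$\mathcal E^P[\Phi_n]\ge\sum_I\big\langle\Phi_n^I,\big(h_I(A)+h_{I^c}(A_n-A)\big)\Phi_n^I\big\rangle-\delta_R-o(1),$$
where $\delta_R=CR^{-2}+N\sup_{|x|\ge R}|A|$ tends to $0$ as $R\to\infty$.

Each $\Phi_n^I$ is antisymmetric in the variables of $I$ and in those of $I^c$. On such functions, the operator in the sum is bounded below by

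- $E^P(N)$, if $I=[N]$;
- $E^P(N)+\mathcal N(A)$, if $I=\emptyset$;
- $E^P(|I|)+E^P(N-|I|)$, otherwise.

By (4) and $A\ne0$, the last two bounds are at least $E^P(N)+\gamma$, for some $\gamma>0$ independent of $n$ and $R$. Therefore
$$\limsup_{n\to\infty}\big(1-\|\Phi_n^{[N]}\|_{L^2}^2\big)\le\delta_R/\gamma .$$

**Convergence.** By this bound and Rellich's theorem, a subsequence converges to some $\Phi\in\mathcal S_N$, strongly in $L^2$ and weakly in $H^1$. The densities converge in $L^1$ and are bounded in $L^3$, so they converge in $L^{6/5}$. Hence $F^P[\rho_{\Phi_n}]\to F^P[\rho_\Phi]$. The kinetic and repulsion energies are weakly lower semicontinuous. It follows that $\Phi$ is a minimizer and that the kinetic energies converge. Thus $\Phi_n\to\Phi$ in $H^1$. ∎
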